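\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\size}{size}

\title{Maps that lengthen continued fractions by a bounded factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $C^1$ diffeomorphisms of an interval that multiply the length of finite continued fractions by a bounded factor: they are the piecewise M\"obius ones.
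In particular, no rational map of degree at least two has this property, which answers a question of Mend\`es France.
For such maps we also give lower bounds on the growth of lengths and of periods.
\end{abstract}

\section{Introduction}

A M\"obius transformation with integer coefficients changes the length of a finite continued fraction by at most a constant factor.
The optimal asymptotic factor was found by Mend\`es France \cite{MF73,MF76}.
Analogous bounds hold for the period of a quadratic irrational number, see \cite{Cohen,PLR}, and the transformation itself can be carried out by a finite transducer \cite{Raney}.

We study the converse.
The question whether a rational map of higher degree can behave in the same way goes back to Mend\`es France, see \cite{MF93}.
We show that it cannot, and we settle the question for all continuously differentiable maps without critical points.

We need some notation.
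Every $x\in\Q$ has two expansions $x=[a_0;a_1,\dots,a_k]$.
The \emph{length} $\len(x)$ is the number of terms, including $a_0$, of the shorter one.
For a quadratic irrational number $x$, let $\per(x)$ be the length of its shortest period.
A \emph{M\"obius transformation} is a map $x\mapsto\frac{ax+b}{cx+d}$ with $a,b,c,d\in\Z$ and $ad-bc\ne0$.
It is \emph{unimodular} if we can take $ad-bc=\pm1$.
A map on a compact interval is \emph{piecewise M\"obius} if finitely many rational points cut the interval into closed pieces, on each of which the map is a M\"obius transformation.

\begin{theorem}\label{thm:main}
Let $I$ be a compact interval with distinct rational endpoints, and let $f\colon I\to\R$ be a $C^1$ map whose derivative has no zero.
The following are equivalent.
\begin{enumerate}[(i)]
\item There are constants $C,C_0\ge0$ such that
\begin{equation}\label{eq:hyp}
f(x)\in\Q\quad\text{and}\quad \len(f(x))\le C\len(x)+C_0\qquad\text{for all }x\in I\cap\Q .
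\end{equation}
\item The map $f$ is piecewise M\"obius.
\end{enumerate}
Moreover, if \eqref{eq:hyp} holds with $C<2$, then all the pieces are unimodular.
\end{theorem}

\begin{corollary}\label{cor:C2}
A nonconstant $C^2$ map that satisfies \eqref{eq:hyp} on some interval is a M\"obius transformation on that interval.
In particular, if $f\in\Q(t)$ has degree at least two, then $\len(f(x))/\len(x)$ is unbounded on every interval.
\end{corollary}

For rational maps we can say more.
Let $H(p/q)=\max(|p|,|q|)$ denote the height of a reduced fraction.

\begin{theorem}\label{thm:rational}
Let $f\in\Q(t)$ have degree at least two.
\begin{enumerate}[(a)]
\item There are $c>0$ and infinitely many $x\in\Q$ such that
\[
\len(x)=2\quad\text{and}\quad\len(f(x))\ge c\log H(x).
\]
\item For every real quadratic irrational number $\xi$, there are $c>0$ and infinitely many integers $n\ge2$ such that $f(\xi+n)$ is irrational and
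\[
\per(f(\xi+n))\ge \frac{c\,n}{\log n}.
\]
\end{enumerate}
\end{theorem}

The order of growth in (a) is the largest possible, because the Euclidean algorithm gives $\len(f(x))=O(\log H(x))$.
In (b), all the numbers $\xi+n$ have the same period.

\begin{example}
Let $f(x)=\frac{x}{1-x}$ on $[0,\frac12]$ and $f(x)=\frac{3x-1}{x}$ on $[\frac12,1]$.
Both pieces have value $1$ and derivative $4$ at $\frac12$.
Thus $f$ is a $C^1$ map satisfying \eqref{eq:hyp}, and $C^2$ cannot be replaced by $C^1$ in Corollary~\ref{cor:C2}.
For the map $x\mapsto x^2$ and $x=[4;21]$, we have $\len(x)=2$, while
\[
x^2=[16;2,1,1,1,1,3,1,1,1,2]
\]
has length $11$.
\end{example}

To prove Theorem~\ref{thm:main}, we append large partial quotients to an expansion, one at a time, and show that each of them lengthens the image by a definite amount.
For a fixed M\"obius transformation, large partial quotients are the known way to force the greatest lengthening, see \cite{MF73,Cohen} and, in terms of long runs read by a transducer, \cite{RS}.
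Here no transformation is given in advance, and we recover it from the derivative of $f$ at rational points.

A different nonlinear problem fixes $x$ and concerns the expansions of its powers.
It is treated in \cite{CZ} by means of the Subspace Theorem.
Our arguments are elementary.

Section~\ref{sec:prelim} collects basic facts on lengths.
Theorem~\ref{thm:main} and Corollary~\ref{cor:C2} are proved in Section~\ref{sec:pieces}, and Theorem~\ref{thm:rational} in Section~\ref{sec:rational}.
We end with two further consequences and an open question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansions and the Farey graph}

Let $w=(a_0,\dots,a_k)$ be one of the two expansions of a reduced fraction $x=p/q$ with $q>0$.
Let $p^*/q^*$ be the preceding convergent, which is $1/0$ if $k=0$.
We put
\[
\gamma_w(y)=[a_0;a_1,\dots,a_k,y]=\frac{py+p^*}{qy+q^*}.
\]
This transformation is unimodular, and
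\begin{equation}\label{eq:gamma}
\gamma_w(y)-x=\frac{(-1)^k}{q(qy+q^*)},\qquad
\gamma_w'(y)=\frac{(-1)^{k+1}}{(qy+q^*)^2}.
\end{equation}
The two expansions of $x$ differ in length by one.
Hence they approach $x$ from opposite sides as $y\to+\infty$.
For rational $y>1$, we have
\begin{equation}\label{eq:concat}
\len(\gamma_w(y))=k+1+\len(y).
\end{equation}

The \emph{Farey graph} has the vertex set $\Q\cup\{\infty\}$.
Two reduced fractions $p/q$ and $r/s$ are \emph{adjacent} if $|ps-qr|=1$.
Unimodular transformations preserve the graph distance $d$.
We put $\delta(x)=d(\infty,x)$ and $\len(\infty)=0$.
The following facts are well known.

\begin{lemma}\label{le:basic}
Let $h$ be a M\"obius transformation.
\begin{enumerate}[(a)]
\item We have $\delta(x)\le\len(x)\le2\delta(x)$ for all $x\in\Q\cup\{\infty\}$.
\item The ratio $\len(h(x))/\len(x)$ is bounded on $\Q$.
\item If $h$ is unimodular, then $\len(h(x))-\len(x)$ is bounded on $\Q$.
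\end{enumerate}
\end{lemma}

\begin{proof}
(a) The convergents of $x$ form a path from $\infty$ to $x$, which gives the first inequality.
Every vertex adjacent to $x\in\Q$ equals $\gamma_w(j)$ for an expansion $w$ of $x$ and an integer $j\ge0$.
The vertices adjacent to $\infty$ are the integers.
Thus the length grows by at most $2$ along an edge.

(b) Let $p/q$ and $r/s$ be reduced fractions with $|ps-qr|=m\ge1$.
A unimodular transformation takes them to $\infty$ and to a fraction with denominator $m$, so their distance is at most $m$.
If $h$ has determinant $n$, it maps adjacent vertices to a pair with $m\le|n|$.
Hence $\delta(h(x))\le\delta(h(\infty))+|n|\,\delta(x)$, and we apply (a).

(c) The maps $x\mapsto x+1$, $x\mapsto-x$ and $x\mapsto1/x$ generate the unimodular transformations.
The first preserves the length.
The second changes it by at most one, since
\[
-[a_0;a_1,a_2,\dots]=[-a_0-1;1,a_1-1,a_2,\dots],
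\]
where a zero term is removed by adding its two neighbours.
The third changes it by at most one for $x\ge0$, and therefore by at most three in general.
\end{proof}

\subsection{Numbers with long expansions}

Let $\varphi=[1;1,1,\dots]$, and let $\|\cdot\|$ denote the distance to the nearest integer.

\begin{lemma}\label{le:golden}
If $x\in\Q$ and $\|x-\varphi\|\le\varepsilon$, then $\len(x)\ge\log_3(1/\varepsilon)-1$.
\end{lemma}

\begin{proof}
We may assume that $|x-\varphi|\le\varepsilon$ and that $j=\lfloor\log_3(1/\varepsilon)\rfloor-1$ is positive.
The numbers $[1;1,\dots,1,y]$ with $j$ ones and $y>1$ form an open interval containing $\varphi$.
Its endpoints have denominators at most $\varphi^j<3^{j/2}$.
Since $|\varphi-p/q|>1/(3q^2)$ for all $p/q$, both endpoints are at distance greater than $3^{-j-1}\ge\varepsilon$ from $\varphi$.
Thus $x$ lies in the interval, and $\len(x)\ge j+1$ by \eqref{eq:concat}.
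\end{proof}

We also need such numbers with a prescribed denominator.

\begin{lemma}\label{le:sieve}
There is an absolute constant $b_0$ with the following property.
Let $b\ge b_0$, and let $r,s$ be coprime integers with $s\ge1$.
For infinitely many positive integers $n$, the fraction $z_n=\frac{sn+r}{bs}$ is reduced and
\[
\len(z_n)\ge\tfrac12\log_3b-1 .
\]
\end{lemma}

\begin{proof}
Let $b$ have $\omega$ distinct prime factors, and put $W=\lfloor\sqrt b\rfloor$.
Since $4^\omega=O(b^{1/3})$, we have $W>4^\omega$ if $b_0$ is large enough.

The fraction $z_n$ is reduced if and only if $n$ avoids one residue class modulo each prime that divides $b$ but not $s$.
By inclusion and exclusion, any $W$ consecutive integers contain at least $W2^{-\omega}-2^\omega>0$ such values of $n$.
As $z_{n+1}-z_n=1/b$, there are infinitely many blocks of $W$ consecutive positive integers on which $\|z_n-\varphi\|\le W/b\le b^{-1/2}$.
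The claim follows from Lemma~\ref{le:golden}.
\end{proof}

\section{Construction of the M\"obius pieces}\label{sec:pieces}

Throughout Sections~\ref{sec:mult} and~\ref{sec:iter}, the map $f$ is as in Theorem~\ref{thm:main} and satisfies \eqref{eq:hyp}.
Replacing $f$ by $-f$ affects only $C_0$, so we assume that $f'>0$.

\subsection{The multiplier at a rational point}\label{sec:mult}

\begin{definition}
Let $x\in I\cap\Q$.
Write $x=p/q$ and $f(x)=P/Q$ in lowest terms, with $q,Q>0$.
The \emph{multiplier} of $f$ at $x$ is
\[
\lambda(x)=\frac{q^2}{Q^2f'(x)}.
\]
\end{definition}

An increasing unimodular transformation has multiplier $1$ everywhere.
Our aim is to show that $\lambda$ takes only finitely many values.

For $x\in I\cap\Q$, we fix an expansion $w$ of $x$ such that $\gamma_w(y)\in I$ for all large $y$.
If $x$ is an interior point of $I$, we take the shorter expansion.
Let $v$ be the expansion of $f(x)$ whose number of terms has the same parity as that of $w$.
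For large real $y$ and large integers $n$, we put
\[
G_x(y)=\gamma_v^{-1}\bigl(f(\gamma_w(y))\bigr),\qquad x_n=\gamma_w(n).
\]
Thus, if $y$ is appended to the expansion of $x$, then $G_x(y)$ is appended to that of $f(x)$.
The number $x_n$ is a rational interior point of $I$, so $G_x(n)$ is rational.
By \eqref{eq:concat},
\begin{equation}\label{eq:lenxn}
\len(x_n)\le\len(x)+2,\qquad\text{and}\quad\len(x_n)=\len(x)+1\ \text{ if $x$ is an interior point.}
\end{equation}

\begin{lemma}\label{le:G}
We have $G_x(y)\to+\infty$ and $G_x'(y)\to\lambda(x)$ as $y\to+\infty$.
If $n$ is large and $D_n$ is the denominator of $G_x(n)$, then
\begin{align}
\len(f(x_n))&\ge\len(f(x))+\len(G_x(n)),\label{eq:gain}\\
\lambda(x_n)&=\frac{1}{D_n^2\,G_x'(n)}.\label{eq:newmult}
\end{align}
\end{lemma}

\begin{proof}
Write $G=G_x$, and let $qy+q^*$ and $Qy+Q^*$ be the denominators of $\gamma_w(y)$ and $\gamma_v(y)$.
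By \eqref{eq:gamma} and the choice of parity,
\[
\frac{q(qy+q^*)}{Q(QG(y)+Q^*)}=\frac{f(\gamma_w(y))-f(x)}{\gamma_w(y)-x}\longrightarrow f'(x)>0 .
\]
Hence $G(y)\to+\infty$.
Differentiating $f\circ\gamma_w=\gamma_v\circ G$, we obtain
\begin{equation}\label{eq:Gprime}
G'(y)=f'(\gamma_w(y))\left(\frac{QG(y)+Q^*}{qy+q^*}\right)^2.
\end{equation}
Since $f'$ is continuous, this tends to $f'(x)\bigl(\frac{q}{Qf'(x)}\bigr)^2=\lambda(x)$.

We have $f(x_n)=\gamma_v(G(n))$, so \eqref{eq:gain} follows from \eqref{eq:concat}.
As $\gamma_w$ and $\gamma_v$ are unimodular, the reduced denominators of $x_n$ and $f(x_n)$ are $qn+q^*$ and $D_n(QG(n)+Q^*)$.
Thus \eqref{eq:newmult} follows from \eqref{eq:Gprime}.
\end{proof}

We first prove finiteness for points of bounded length.

\begin{lemma}\label{le:finite}
For every $k$, the set $\{\lambda(x)\colon x\in I\cap\Q,\ \len(x)\le k\}$ is a finite set of rational numbers.
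Moreover, for every $x\in I\cap\Q$ there is $\theta\in\Q$ such that
\[
G_x(n)=\lambda(x)\,n+\theta\qquad\text{for all large integers }n.
\]
\end{lemma}

\begin{proof}
Let $\len(x)\le k$.
By \eqref{eq:gain}, \eqref{eq:hyp} and \eqref{eq:lenxn}, we have $\len(G_x(n))\le C(k+2)+C_0$ for all large $n$.
The sequence $G_x(n)$ tends to infinity, and its increments tend to $\lambda(x)$.
Hence $\|G_x(n)-\varphi\|\le2\lambda(x)$ for infinitely many $n$.
Lemma~\ref{le:golden} gives
\[
\log_3\frac1{2\lambda(x)}-1\le C(k+2)+C_0 .
\]
So there is $\varepsilon_k>0$ such that $\lambda(x)\ge\varepsilon_k$ whenever $\len(x)\le k$.

We apply this bound to $x_n$.
By \eqref{eq:newmult}, we have $D_n^2G_x'(n)\le1/\varepsilon_{k+2}$.
Since $G_x'(n)\to\lambda(x)$, it follows that $\lambda(x)\le1/\varepsilon_{k+2}$, and that $D_n^2\le2/(\varepsilon_k\varepsilon_{k+2})$ for large $n$.
Therefore, there is a positive integer $L_k$, independent of $x$, such that $G_x(n)\in L_k^{-1}\Z$ for large $n$.

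The increments $G_x(n+1)-G_x(n)$ lie in this discrete set and converge to $\lambda(x)$, so they eventually equal $\lambda(x)$.
This proves the second claim.
It also shows that $\lambda(x)$ lies in the finite set $L_k^{-1}\Z\cap[\varepsilon_k,1/\varepsilon_{k+2}]$.
\end{proof}

\subsection{Repeated lengthening}\label{sec:iter}

The next lemma shows that a multiplier of large height lengthens the image considerably, and that it is passed on to a nearby point without losing height.

\begin{lemma}\label{le:step}
Let $x\in I\cap\Q$, and let $\lambda(x)=a/b$ in lowest terms, with $a,b>0$.
There are arbitrarily large $n$ with the following properties.
\begin{enumerate}[(a)]
\item We have $\lambda(x_n)=1/b'$ for a positive multiple $b'$ of $ab$.
\item If $b\ge2$, then $\len(f(x_n))\ge\len(f(x))+2$.
\item If $a=1$ and $b\ge b_0$, then $\len(f(x_n))\ge\len(f(x))+\frac12\log_3b-1$.
\end{enumerate}
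\end{lemma}

\begin{proof}
Let $\theta$ be given by Lemma~\ref{le:finite}, and write $b\theta=r/s$ in lowest terms, with $s\ge1$.
For large $n$,
\[
G_x(n)=\frac{asn+r}{bs}.
\]
The numerator is coprime to $s$.
A prime that divides $b$ but not $s$ does not divide $as$, so it divides the numerator for only one residue class of $n$.
Hence there is an infinite set $N$ of positive integers $n$ for which the fraction is reduced.
If $a=1$ and $b\ge b_0$, we take for $N$ the set given by Lemma~\ref{le:sieve}.

For large $n\in N$, we have $D_n=bs$.
By \eqref{eq:newmult}, as $n\to\infty$ in $N$,
\[
\lambda(x_n)=\frac1{b^2s^2G_x'(n)}\longrightarrow\frac1{abs^2}.
\]
By \eqref{eq:lenxn} and Lemma~\ref{le:finite}, the numbers $\lambda(x_n)$ lie in a finite set.
They are therefore eventually equal to their limit, which proves (a).
If $b\ge2$, then $G_x(n)$ is not an integer, so its length is at least $2$.
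Now (b) and (c) follow from \eqref{eq:gain}.
\end{proof}

\begin{proposition}\label{prop:bounded}
The set $\lambda(I\cap\Q)$ is finite.
If $C<2$, it equals $\{1\}$.
\end{proposition}

\begin{proof}
Let $\lambda(x)=a/b$ in lowest terms.
Starting from $x$, we apply Lemma~\ref{le:step} repeatedly.
We obtain interior points $x^{(1)},x^{(2)},\dots$ of $I$ with $\lambda(x^{(j)})=1/b_j$, where each $b_j$, $j\ge1$, is a multiple of $ab$.
By \eqref{eq:lenxn}, we have $\len(x^{(j+1)})=\len(x^{(1)})+j$.
Thus \eqref{eq:hyp} gives
\[
\len(f(x^{(j+1)}))\le Cj+O(1)\qquad(j\to\infty).
\]

If $ab\ge b_0$, then by Lemma~\ref{le:step}(c) the left side is at least $j\bigl(\frac12\log_3(ab)-1\bigr)$.
Hence, in all cases, $ab\le\max(b_0,9^{C+1})$.
This bound does not depend on $x$, which proves the first claim.

If $ab\ge2$, then by Lemma~\ref{le:step}(b) the left side is at least $2j$, and so $C\ge2$.
\end{proof}

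\subsection{Short Farey intervals and the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{le:basic}(b), (ii) implies (i).

Assume (i) and, as before, $f'>0$.
For $x=p/q\in I$ with $f(x)=P/Q$, we define the vectors
\[
u(x)=\begin{pmatrix}p\\q\end{pmatrix},\qquad
U(x)=\sqrt{\lambda(x)}\begin{pmatrix}P\\Q\end{pmatrix}.
\]
Let $x<z$ be adjacent fractions in $I$.
Let $q,\tilde q$ be their denominators, and let $Q,\tilde Q$ be those of $f(x),f(z)$.
The number $\Delta=Q\tilde Q\,(f(z)-f(x))$ is a positive integer.
Since $z-x=1/(q\tilde q)$, the mean value theorem gives $\zeta\in(x,z)$ such that
\begin{equation}\label{eq:det}
\det\bigl(U(z),U(x)\bigr)=\Delta\sqrt{\lambda(x)\lambda(z)}=\frac{f'(\zeta)}{\sqrt{f'(x)f'(z)}}.
\end{equation}
By Proposition~\ref{prop:bounded}, the middle term lies in a fixed set without accumulation points in $\R$.
The right side tends to $1$ uniformly as $z-x\to0$, because $f'$ is continuous and positive on the compact interval $I$.
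Therefore, there is $\eta>0$ such that
\begin{equation}\label{eq:one}
\det\bigl(U(z),U(x)\bigr)=1\qquad\text{for all adjacent $x<z$ in $I$ with $z-x\le\eta$.}
\end{equation}

Fix such a pair, and let $y$ be its mediant, so that $u(y)=u(x)+u(z)$.
By \eqref{eq:one}, the vectors $U(x),U(z)$ form a basis of $\R^2$.
Write $U(y)=\alpha U(x)+\beta U(z)$.
Applying \eqref{eq:one} to the pairs $y<z$ and $x<y$, we find $\alpha=\beta=1$.

Let $M$ be the real matrix with $Mu(x)=U(x)$ and $Mu(z)=U(z)$.
We have just shown that $Mu(y)=U(y)$.
Every rational number between $x$ and $z$ is obtained by taking mediants repeatedly, so by induction $Mu(t)=U(t)$ for all $t\in[x,z]\cap\Q$.
By continuity, $f$ agrees on $[x,z]$ with the linear fractional map of matrix $M$.
This map takes three distinct rational numbers to rational numbers, so $M$ is proportional to an integer matrix.
If $C<2$, then $\lambda=1$ by Proposition~\ref{prop:bounded}.
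In that case $M$ takes a basis of $\Z^2$ to a basis of $\Z^2$, and the map is unimodular.

Finally, let $K\ge1/\eta$ be an integer exceeding the denominators of the endpoints of $I$.
The fractions with denominator at most $K$ cut $I$ into finitely many intervals of length at most $\eta$, each with adjacent endpoints.
This proves (ii) and the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C2}]
Let $J$ be the interior of the given interval, and let $J_0$ be a component of the nonempty open set $\{x\in J\colon f'(x)\ne0\}$.
Theorem~\ref{thm:main} applies to every compact subinterval of $J_0$ with rational endpoints.
A M\"obius transformation is determined by its value and its first two derivatives at a point, so neighbouring pieces coincide.
Thus $f$ equals a single M\"obius transformation $h$ on $J_0$.

Suppose that $J_0$ has an endpoint $e\in J$, so that $f'(e)=0$.
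Since $f$ is continuous at $e$, this point is not a pole of $h$.
Hence $f'(e)=h'(e)\ne0$, a contradiction.
Therefore $J_0=J$.
\end{proof}

\section{Rational maps and the proof of Theorem~\ref{thm:rational}}\label{sec:rational}

Let $f\in\Q(t)$ have degree $d\ge2$.
Composing $f$ on the left with a unimodular transformation preserves periods and changes lengths by a bounded amount.
We may therefore assume that $f(\infty)=\infty$.

\subsection{Lengths}

\begin{lemma}\label{le:net}
Let $A\in\Q[t]$ have degree $s\ge1$, and let $j\ge0$ be an integer such that $r=s+j-1\ge1$.
Let $L$ be a positive integer with $LA\in\Z[t]$.
For every large prime $m$ and every $\tau\in\R$, there is an integer $n$ such that $m\le n\le2Lm^r$ and
\[
\bigl\|m^{-j}A(n+\tfrac1m)-\tau\bigr\|\le\tfrac1m .
\]
\end{lemma}

\begin{proof}
Let $a$ be the leading coefficient of $LA$, and assume that $m\nmid as$.
The polynomial $B(t)=Lm^sA(t/m)$ has integer coefficients and is congruent to $at^s$ modulo $m$.
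By Taylor's formula, $B(1+Lmt)=B(1)+Lm\,T(t)$, where $T\in\Z[t]$ and $T(t)\equiv ast\pmod m$.
For $n=L\nu$, we obtain
\[
m^{-j}A(n+\tfrac1m)=\frac{B(1)}{Lm^{s+j}}+\frac{T(\nu)}{m^r}.
\]
The difference $T(\nu_1)-T(\nu_2)$ is the product of $\nu_1-\nu_2$ and an integer congruent to $as$ modulo $m$.
Hence $T$ permutes the residues modulo $m^r$, and some $\nu$ with $m^r\le\nu<2m^r$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(a)]
We take $x=n+\frac1m=[n;m]$, where $m$ is a large prime and $n$ is given by Lemma~\ref{le:net}.
Then $\len(x)=2$ and $\log H(x)=O(\log m)$.
It suffices to arrange that $\len(f(x))\ge c\log m$ for a fixed $c>0$.
There are two cases.

\begin{enumerate}[(A)]
\item The polynomial part $A$ of $f$ has degree at least two.

We use Lemma~\ref{le:net} with $j=0$ and $\tau=\varphi$.
Since $f(x)=A(x)+O(1/n)$, we have $\|f(x)-\varphi\|=O(1/m)$.
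Lemma~\ref{le:golden} gives $\len(f(x))\ge\log_3m-O(1)$.

\item The polynomial part of $f$ is linear.

By Lemma~\ref{le:basic}(b), we may compose $f$ on the left with an affine map over $\Q$.
So we assume that $f(t)=t+R(t)$ with $R(\infty)=0$.
As $d\ge2$, we have $R\ne0$.
Thus $-1/R(t)=A(t)+O(1/t)$ for a nonconstant $A\in\Q[t]$.
By \eqref{eq:gamma},
\[
f(x)=\gamma_{(n,m)}(y),\qquad\text{where}\quad y=-\frac{1}{m^2R(x)}-\frac1m=\frac{A(x)}{m^2}+O\Bigl(\frac1m\Bigr).
\]
We use Lemma~\ref{le:net} with $j=2$ and $\tau=\varphi$.
Lemma~\ref{le:golden} gives $\len(y)\ge\log_3m-O(1)$.
The isometry $\gamma_{(n,m)}$ of the Farey graph takes $\infty$ to $x$ and $y$ to $f(x)$.
By the triangle inequality and Lemma~\ref{le:basic}(a),
\[
\len(f(x))\ge\delta(f(x))\ge\delta(y)-\delta(x)\ge\tfrac12\len(y)-2.\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{Periods}

We use the classical relation between periods and units, which also underlies period estimates in \cite{Cohen,CZ}.
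Let $\omega$ be a real quadratic irrational number whose primitive minimal polynomial has discriminant $D$.
Every complete quotient in the period of $\omega$ lies between $1$ and $\sqrt D$.
Their product over one period is a unit $\epsilon>1$ with $\epsilon(\Z\omega+\Z)=\Z\omega+\Z$.
In particular,
\begin{equation}\label{eq:unit}
\log\epsilon\le\tfrac12\per(\omega)\log D .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(b)]
Let $\mathcal O$ be the ring of integers of $\Q(\xi)$, and let a bar denote conjugation in this field.
Write $f=A/B$ with coprime $A,B\in\Z[t]$.
Then $\deg A=d>e=\deg B$.
Fix $A_1,B_1\in\Z[t]$ such that $\rho=A_1A+B_1B$ is a nonzero integer.
We have
\[
A(t+\xi)B(t+\bar\xi)-A(t+\bar\xi)B(t+\xi)=(\xi-\bar\xi)\,T(t)
\]
for some $T\in\Q[t]$.
The coefficient of $t^{d+e-1}$ in $T$ is the product of $d-e$ and the leading coefficients of $A$ and $B$.
Thus $\deg T=d+e-1\ge1$.

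Let $T_0\in\Z[t]$ be a nonconstant irreducible factor of $T$.
Infinitely many primes divide values of $T_0$.
We may therefore fix an odd prime $\ell$ such that
\begin{itemize}
\item $T_0$ has a simple root modulo $\ell$,
\item $\ell$ divides neither $\rho$ nor a denominator of a coefficient of $T/T_0$,
\item $\xi$ belongs to the ring $\mathcal O_\ell=\{\mu/m\colon\mu\in\mathcal O,\ m\in\Z,\ \ell\nmid m\}$.
\end{itemize}
By Hensel's lemma, for every $k$ there is an integer $n$ with $\ell^k\le n<2\ell^k$ and $\ell^k\mid T_0(n)$.
Put $\alpha=A(n+\xi)$ and $\beta=B(n+\xi)$.
For large $k$, the number
\[
N=\alpha\bar\beta-\bar\alpha\beta=(\xi-\bar\xi)T(n)
\]
is a nonzero element of $\ell^k\mathcal O_\ell$.
Hence $\omega=f(\xi+n)=\alpha/\beta$ is irrational.
It is a root of $(\beta t-\alpha)(\bar\beta t-\bar\alpha)$, whose coefficients are fixed rational polynomials in $n$.
So its discriminant satisfies $\log D=O(\log n)$.

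Let $\epsilon$ be the unit in \eqref{eq:unit}.
It preserves the module $\Z\alpha+\Z\beta$.
For $\mu,\nu$ in this module, we have $\mu\bar\nu-\bar\mu\nu\in N\Z$, and therefore
\[
(\epsilon-\bar\epsilon)\,\mu\bar\nu
=\bigl((\epsilon\mu)\bar\nu-\overline{\epsilon\mu}\,\nu\bigr)-\bar\epsilon\,(\mu\bar\nu-\bar\mu\nu)\in\ell^k\mathcal O_\ell .
\]
Since $\ell\nmid\rho$, the elements $\alpha,\beta$ generate the unit ideal of $\mathcal O_\ell$, and so do the products $\mu\bar\nu$.
Thus $\epsilon\equiv\bar\epsilon\pmod{\ell^k\mathcal O}$.
As $\epsilon\bar\epsilon=\pm1$, we obtain $\epsilon^4\equiv1\pmod{\ell^k\mathcal O}$.

Write $\epsilon=\epsilon_0^{\,j}$, where $\epsilon_0>1$ is the fundamental unit and $j\ge1$.
Fix a positive power of $\epsilon_0$ of the form $\epsilon_1=1+\ell^h\kappa$, with $h\ge1$ and $\kappa\in\mathcal O\setminus\ell\mathcal O$.
Since $\ell$ is odd, the binomial theorem gives $\epsilon_1^{\ell^i}\equiv1+\ell^{h+i}\kappa\pmod{\ell^{h+i+1}\mathcal O}$ for all $i\ge0$.
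For $k\ge h$, the order of $\epsilon_1$ modulo $\ell^k\mathcal O$ is therefore $\ell^{k-h}$.
The number $\epsilon_1^{4j}$ is a power of $\epsilon^4$, so $\ell^{k-h}$ divides $j$.
We conclude that
\[
\log\epsilon\ge\ell^{k-h}\log\epsilon_0>\frac{\log\epsilon_0}{2\ell^h}\,n ,
\]
and \eqref{eq:unit} gives $\per(\omega)\ge cn/\log n$ with $c>0$ independent of $k$.
\end{proof}

\section{Concluding remarks}

Thurston observed that the increasing piecewise unimodular homeomorphisms of $[0,1]$ form a group isomorphic to Thompson's group $F$, see \cite[Section~7]{CFP}.
Theorem~\ref{thm:main} describes this group without any reference to pieces.

\begin{corollary}
Thurston's group consists exactly of the increasing $C^1$ diffeomorphisms $f$ of $[0,1]$ that map rational numbers to rational numbers and for which $\len(f(x))-\len(x)$ is bounded above.
\end{corollary}

\begin{proof}
One inclusion is Theorem~\ref{thm:main} with $C=1$.
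Conversely, an increasing unimodular transformation taking $p/q$ to $P/Q$ has derivative $q^2/Q^2$ at $p/q$.
The one-sided derivatives of an element of the group therefore agree at each breakpoint, so the element is a $C^1$ diffeomorphism.
The bound on lengths follows from Lemma~\ref{le:basic}(c).
\end{proof}

There is also a version for quadratic irrational numbers.
For such a number $x$, let $\size(x)$ be the least total number of terms in a preperiod and a period of its expansion.

\begin{corollary}
Let $I$ and $f$ be as in Theorem~\ref{thm:main}.
Assume that $f$ maps every quadratic irrational $x\in I$ to a quadratic irrational number with $\size(f(x))\le C\size(x)$.
Then $f$ is piecewise M\"obius.
\end{corollary}

\begin{proof}
Let $x\in I\cap\Q$.
For a suitable expansion $(a_0,\dots,a_k)$ of $x$, the numbers $[a_0;a_1,\dots,a_k,\overline n\,]$ lie in $I$ for large $n$ and tend to $x$.
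Their images are distinct, tend to $f(x)$, and have size at most $S=C(\len(x)+2)$.

We pass to a subsequence of the images along which the integer part and the lengths of the preperiod and the period are constant, and each term is either constant or tends to infinity.
As the images are distinct, some term tends to infinity.
The limit $f(x)$ is the finite continued fraction formed by the terms preceding the first such term.
Thus $\len(f(x))\le S$, and Theorem~\ref{thm:main} applies.
\end{proof}

Our results concern lengthening only.
A M\"obius transformation also shortens expansions by at most a constant factor, because its inverse is again a M\"obius transformation.
We do not know whether $\len(x)/\len(f(x))$ is unbounded for every rational map $f$ of degree at least two.

\end{document}
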